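\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bdy}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{Volume, short geodesics, and genus $g$ bridge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $g$, the volume of a hyperbolic knot does not bound its genus $g$ bridge number. We show that the missing information lies in the short geodesics. Up to a multiplicative constant depending only on the volume, every genus $g$ bridge number is given by a min-max formula that involves only the link formed by the short geodesics and their complex lengths. It follows that a family of knots of bounded volume has bounded bridge number exactly when the sufficiently short geodesics form trivial links. We also construct hyperbolic knots whose bridge spectra begin, up to a bounded factor, with any prescribed non-increasing sequence.
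\end{abstract}

\maketitle

\section{Introduction}

One would like to read the topological complexity of a hyperbolic 3-manifold from its geometry. For Heegaard splittings there is a classical result of this kind: by work of J{\o}rgensen and Thurston, volume bounds Heegaard genus. For a knot $K\subset S^3$, the analogous invariants are the \emph{genus $g$ bridge numbers} $b_g(K)$ of Doll~\cite{Doll}. Here $b_g(K)$ is the least number of bridges of $K$ with respect to a genus $g$ Heegaard surface, and $b_0(K)$ is the classical bridge number. Purcell and Zupan~\cite{PZ} raised the following problem.

\begin{question}\label{Q}
How are the genus $g$ bridge numbers of a hyperbolic knot related to its volume?
\end{question}

They proved that, for fixed $g$, neither quantity bounds the other. Their knots of bounded volume and large $b_g$ are made by twisting along an annulus, and so their complements contain very short geodesics. We show that short geodesics account for the entire discrepancy, for every knot and in every genus.

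Fix $\epsilon>0$ below the Margulis constant. Let $\Gamma(K)$ be the union of the primitive closed geodesics in $S^3-K$ of length less than $\epsilon$. This is a link in $S^3$. For a component $\gamma$ of length $\ell(\gamma)$, complex length defines a homomorphism $\calL\colon H_1(\bdy N(\gamma))\to\mathbb C$. It takes the meridian to $2\pi i$, and a longitude to $\ell(\gamma)+i\theta$, where $\theta$ is the rotation angle measured against that longitude. We use the norm
\[ \|c\|=|\calL(c)|/\sqrt{\ell(\gamma)}. \]

A \emph{height function of genus $g$} is a Morse function $h$ on $S^3$ whose critical points are, in increasing order, one minimum, $g$ of index one, $g$ of index two, and one maximum. Let $\omega_h(\gamma)$ be the largest total norm of the curves in which a regular level of $h$ meets $\bdy N(\gamma)$. Define
\[ w_g(K)=\min_h\sum_{\gamma\subset\Gamma(K)}\omega_h(\gamma), \]
where $h$ ranges over generic height functions of genus $g$. This number depends only on the link type of $\Gamma(K)$ and on the complex lengths. It does not involve the position of $K$ in the complement of $\Gamma(K)$.

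\begin{theorem}\label{thm:main}
For every $V$ there is a constant $C=C(V,\epsilon)$ such that, for every hyperbolic knot $K$ with $\vol(K)\le V$ and every $g\ge0$,
\[ C^{-1}\,(w_g(K)+1)\le b_g(K)\le C\,(w_g(K)+1). \]
\end{theorem}

The formula simplifies in genus zero. Position $\Gamma(K)$ so that each component is either \emph{level}, meaning that it lies in a level sphere of $h$, or generic. Let $\tr_h(\gamma)$ be the largest number of points in which a level meets $\gamma$. Minimizing over all such positions, put
\[ \tau(K)=\min\sum_{\gamma\ \text{not level}}\frac{\tr_h(\gamma)}{\sqrt{\ell(\gamma)}}. \]

\begin{corollary}\label{cor:zero}
For hyperbolic knots of volume at most $V$, the ratio $b_0(K)/(\tau(K)+1)$ lies between two positive constants depending only on $V$ and $\epsilon$.
\end{corollary}

\begin{corollary}\label{cor:unlink}
A family of hyperbolic knots of bounded volume has bounded bridge number if and only if there is $\delta>0$ such that, for each knot in the family, the primitive closed geodesics shorter than $\delta$ form a trivial (possibly empty) link in $S^3$.
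\end{corollary}

The theorem also shows that the entries of the bridge spectrum $(b_0,b_1,\dots)$ can be prescribed simultaneously, subject to monotonicity, while the volume stays bounded.

\begin{proposition}\label{prop:spectra}
For every $k$ there are constants $V_k$ and $C_k$ with the following property. Given integers $B_0\ge\dots\ge B_k\ge1$, there is a hyperbolic knot $K$ with $\vol(K)\le V_k$ and $B_g/C_k\le b_g(K)\le C_kB_g$ for $0\le g\le k$.
\end{proposition}

In particular, hyperbolic knots can have any number of arbitrarily large gaps in their bridge spectra. Zupan~\cite{Zupan} found this behavior among iterated torus knots, and Bowman, Taylor, and Zupan~\cite{BTZ} found hyperbolic knots with two large gaps.

The closest earlier result to Theorem~\ref{thm:main} is due to Baker, Gordon, and Luecke~\cite{BGL}. They give a linear lower bound on $b_g$ under twisting along a single suitable annulus, and this is the tool used in~\cite{PZ,BTZ}. Heegaard surfaces of bounded genus in long Dehn fillings are described in~\cite{MR,FP}. The forward implication of Corollary~\ref{cor:unlink} is a relative of the unknotting theorems of Otal, Souto, and Breslin~\cite{Otal,Souto,Breslin}. Theorem~\ref{thm:main} allows bridge surfaces of unbounded complexity, applies to all knots of bounded volume, and gives matching upper and lower bounds. Its constant comes from a compactness argument, and we have no estimate for it.

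Both bounds come from one principle. Suppose that the levels of a height function meet a filling graph on the boundary of an irreducible link exterior at most $N$ times. Then, after a diffeomorphism, they meet any prescribed graph in the exterior $O(N+g)$ times. We prove this with Gabai's thin position~\cite{Gabai}, used to normalize a level as in~\cite{Thompson}. We then apply combinatorial area as in~\cite{Lackenby}, or count parallel arcs as in~\cite{GL}. Spiraling about tori is removed by Dehn twists, as in work on the Waldhausen conjecture~\cite{Li}.

\section{Preliminaries}

We work in the smooth category. Graphs are finite and may have circle components, and all objects are in general position with respect to the height function at hand. We write $E(L)$ for the exterior of a link and $\Delta$ for the intersection number of slopes. We take $b_g\ge1$; other conventions change it by at most one. The notation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on the fixed data of the statement. The constant never depends on an embedding in $S^3$, on a height function, or on its genus.

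The regular levels of a height function $h$ of genus $g$ are connected and have genus at most $g$. Following Ozawa~\cite{Ozawa}, the \emph{trunk} $\tr_h(G)$ of a graph $G$ is the largest number of points in which a regular level meets $G$. Composing $h$ with a diffeomorphism gives another height function of genus $g$, so we may move either the graph or the function.

A graph $G$ in a 3-manifold $M$ is \emph{carried} by a graph $\Lambda\supset G\cap\bdy M$ if it can be isotoped, relative to $\bdy M$, into a regular neighborhood of $\Lambda$.

\begin{lemma}\label{lem:carry}
Fix $M$, $\Lambda$, and a graph $G$ carried by $\Lambda$. For every embedding $M\subset S^3$ and every $h$, we may isotope $G$ relative to $\bdy M$ so that $\tr_h(G)\lesssim\tr_h(\Lambda)$.
\end{lemma}

\begin{proof}
Arrange that $G$ consists of a fixed number of strands parallel to the edges of $\Lambda$, together with a fixed piecewise linear tangle at each vertex. Now shrink the neighborhood. Each strand has trunk at most $\tr_h(\Lambda)$, however it twists about its edge. Near the vertices $h$ is almost linear, so the tangles contribute a bounded amount.
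\end{proof}

A \emph{marking} of a torus $T$ is a union of two simple closed curves that cross once. Fix a marking $\Theta$ and a norm on $H_1(T;\mathbb R)$. When $T\subset S^3$, the Reeb graph of $h|_T$ has a single cycle, whose regular points are the essential level curves. These curves have a common slope $s$, the \emph{level slope}. Let $n$ be the largest number of them in one level, and put $\omega_h(T)=n\|s\|$. This agrees with the notation of the introduction.

\begin{lemma}\label{lem:torus}
In this situation the following hold.
\begin{enumerate}
\item Every curve $c\subset T$ has $\tr_h(c)\ge n\Delta(c,s)$. Hence $\omega_h(T)\lesssim\tr_h(\Theta)$.
\item There is a simple closed curve $d\subset T$ with $\Delta(d,s)=1$ and $\tr_h(d)=n$.
\item After an isotopy of $\Theta$ in $T$, we have $\tr_h(\Theta)\lesssim\omega_h(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), lift the cycle of the Reeb graph to a curve that crosses each essential level curve once and misses the inessential ones. For (3), take a thin annulus $A\subset T$ foliated by essential level curves. Outside $A$, we can make $\Theta$ consist of $O(\|s\|)$ strands parallel to $d$. We put all the twisting inside $A$, where the strands spiral monotonically. A curve of $\Theta$ of slope $s$ is placed in $A$ with trunk two.
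\end{proof}

Control of two slopes gives control of a marking, even if the slopes are controlled in different positions of the torus.

\begin{lemma}\label{lem:two}
Fix distinct slopes $a,b$ on $T$. Let $T_u$, $0\le u\le1$, be an isotopy of $T$ in $S^3$. Suppose that $T_0$ contains a curve of slope $a$, and $T_1$ a curve of slope $b$, each of trunk at most $N$. After a small perturbation of the isotopy, some $T_u$ has $\omega_h(T_u)\lesssim N$.
\end{lemma}

\begin{proof}
Choose slopes $r,r'$ that cut the circle of directions into closed arcs $I_a$ and $I_b$, containing $a$ and $b$ respectively in their interiors. For $s\in I_b$ we have $\|s\|\lesssim\Delta(a,s)$. So if the level slope of $T_0$ lies in $I_b$, then $T_0$ works by Lemma~\ref{lem:torus}(1). Likewise $T_1$ works if its level slope lies in $I_a$. Otherwise, make the path of functions $h|_{T_u}$ generic. At some $u$ the level slope changes from $s\notin I_b$ to $s'\in I_b$.

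Essential regular level curves persist under perturbation, so $T_u$ has none. Therefore some level of $T_u$ contains a connected graph, with two saddles as its vertices, whose complement is a union of disks. For nearby parameters, every essential level curve arises by smoothing this graph. Hence $n\le3$ for those parameters, and $\Delta(s,s')$ is at most a universal constant.

Write $s=xr+yr'$ and $s'=x'r+y'r'$, choosing signs so that $xy>0$ and $x'y'\le0$. There is no cancellation in $xy'-x'y$, and all four coordinates have bounded denominators. So $x'$ and $y'$ are bounded, and the tori just after $u$ have $\omega_h\lesssim1$.
\end{proof}

\section{Parent manifolds}

In this section we describe knots of bounded volume as Dehn fillings of a fixed manifold. We then show that trunk controls bridge number for such fillings.

\begin{lemma}\label{lem:JT}
Every sequence of hyperbolic knots of volume at most $V$ has a subsequence $K_n$ of the following form. There are a compact manifold $X$ with hyperbolic interior and boundary tori $T_0,\dots,T_k$, a slope $\mu$ on $T_0$, and a link $\Gamma'\subset X$ such that:
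\begin{enumerate}
\item $E(K_n)=X(\alpha_n)$ is a filling of $T_1,\dots,T_k$, each filling slope tends to infinity with $n$, and the meridian of $K_n$ is $\mu$;
\item $\Gamma(K_n)$ is the union of $\Gamma'$ and the cores of the filling;
\item the norms $\|\cdot\|$ on $T_1,\dots,T_k$ and on $\bdy N(\Gamma')$ converge.
\end{enumerate}
\end{lemma}

\begin{proof}
By J{\o}rgensen and Thurston~\cite{Thurston}, \cite[Chapter~E]{BP}, a subsequence converges geometrically to a manifold $X$ and is obtained from it by fillings along slopes tending to infinity. The cores are geodesics with lengths tending to zero. The other geodesics shorter than $\epsilon$ converge to geodesics of $X$, together with their complex lengths. After passing to a subsequence they form a fixed link $\Gamma'$.

If the meridians of the $K_n$ also tended to infinity, the hyperbolic Dehn surgery theorem would make $S^3$ hyperbolic. So we may assume that they are constant. Finally, the norm on $T_i$ is Euclidean of area $2\pi$, and its shape converges to the cusp shape~\cite{NZ}.
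\end{proof}

We write $Y=X(\mu)$, and $K\subset Y$ for the core of this filling. Thus $(S^3,K_n)=(Y(\alpha_n),K)$.

The next result uses the thin position of Taylor and Tomova~\cite{TT1,TT2}, which refines that of Hayashi and Shimokawa~\cite{HS}. A related argument appears in~\cite{dMPSS}.

\begin{proposition}\label{prop:bridge}
Fix a compact manifold $X_0$ bounded by tori. Let $L\subset S^3$ be a link whose exterior is a Dehn filling of $X_0$, and let $h$ have genus $g$. Then $L$ has a bridge position of genus $g$ with $O(\tr_h(L)+g)$ bridges.
\end{proposition}

\begin{proof}
Call the minima of $L$ and the critical points of $h$ of index at most one \emph{lower}, and the remaining critical points \emph{upper}. Take a regular level wherever the type changes. These levels form an oriented multiple v.p.-bridge surface $\calH$ in the sense of~\cite{TT1}. Such a surface is a union of thick and thin surfaces that cut $S^3$ into compression bodies, in which $L$ consists of vertical arcs, bridge arcs, ghost arcs, and core loops. The \emph{net genus} of $\calH$, which is the total genus of the thick surfaces minus that of the thin ones, equals $g$. Every component $F$ satisfies
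\[ x(F):=|F\cap L|-\chi(F)\le\tr_h(L)+2g. \]

By the Main Theorem of~\cite{TT1}, finitely many thinning moves make every thin surface essential in $E(L)$. That is, each is incompressible, is not boundary parallel, and is not a sphere bounding a ball. The moves do not increase net genus~\cite{TT2}. They produce new surfaces by isotopies that reduce intersections with $L$, and by compressions along disks meeting $L$ at most once. Every component has $x\ge-2$, and $x\ge0$ if it meets $L$. So the bound on $x$ persists.

Suppose that two coherently oriented thin surfaces $F,F'$ are parallel. Delete $F'$ and all the surfaces between them. This does not increase net genus, since a Heegaard surface of $F\times I$ has at least the genus of $F$. We may therefore assume that each parallelism class contains at most two thin surfaces.

We claim that the number of classes is bounded. If $E(L)$ is irreducible, isotope the thin surfaces to meet the filling cores minimally. They then meet $X_0$ in connected essential surfaces, and two of these are parallel only if the original surfaces are. So Kneser--Haken finiteness for $X_0$ applies~\cite[Chapter~III]{Jaco}. In general, incompressibility lets us choose spheres, disjoint from the thin surfaces, that cut $E(L)$ into punctured exteriors of non-split sublinks. These exteriors are also fillings of $X_0$. Capping the punctures identifies or trivializes only boundedly many classes, because each region that newly becomes a product or a ball contains a cap. The claim follows.

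Thus $\calH$ has boundedly many components, and $|\calH\cap L|\lesssim\tr_h(L)+g$. Now amalgamate: order the handles of the compression bodies by the transverse orientation, and move all lower critical points below the upper ones. This gives a Heegaard surface whose genus is the net genus. With respect to it, $L$ has at most one bridge for each component of $L-\calH$. Stabilize if necessary.
\end{proof}

\section{Proof of the main theorem}

A graph \emph{fills} a union of tori if its complement there is a union of disks.

\begin{definition}\label{def:light}
A compact 3-manifold $M$ bounded by tori is \emph{light} if the following holds for every graph $G\subset M$ such that $P=G\cap\bdy M$ fills $\bdy M$. For every embedding $M\subset S^3$ and every height function $h$ of genus $g$, there is a diffeomorphism $\varphi$ of $M$, fixed on $\bdy M$, with
\[ \tr_h(\varphi(G))\lesssim\tr_h(P)+g. \]
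The constant depends only on $M$ and $G$.
\end{definition}

Such a $\varphi$ extends by the identity to $S^3$. The lower and upper bounds in Theorem~\ref{thm:main} rest, respectively, on the next two propositions. We prove both in Section~\ref{sec:light}.

\begin{proposition}\label{prop:hyp}
Let $Z$ be a compact manifold with hyperbolic interior, and let $T_0$ be one of its boundary tori. There are a graph $P_0$ filling $T_0$ and a finite set $\calS$ of slopes on $\bdy Z-T_0$ with the following property.

Suppose that $Z\subset M\subset S^3$, where $M$ is bounded by tori, $Z\cap\bdy M=T_0$, and no slope of $\calS$ is null-homotopic in $M$. Let $P$ fill $\bdy M$, with $P\cap T_0=P_0$, and let $G\subset Z$ be a graph with $G\cap T_0\subset P_0$. Then for every $h$ of genus $g$, there is a diffeomorphism $\varphi$ of $M$, fixed on $\bdy M$, with $\tr_h(\varphi(G))\lesssim\tr_h(P)+g$. The constant depends only on $Z$ and $G$.
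\end{proposition}

\begin{proposition}\label{prop:light}
Every compact, connected, irreducible submanifold of $S^3$ bounded by a nonempty union of tori is light.
\end{proposition}

Let $K_n$ be a sequence as in Lemma~\ref{lem:JT}, with $k\ge1$. Fix a marking $\Theta_i=a_i\cup b_i$ of each $T_i$, $i\ge1$. In the next two lemmas, constants may depend on the sequence, but not on $n$ or $g$.

\begin{lemma}\label{lem:lower}
For large $n$, we have $w_g(K_n)\lesssim b_g(K_n)+g$.
\end{lemma}

\begin{proof}
Choose $h$ of genus $g$ with $\tr_h(K_n)=2b_g(K_n)$. We apply Proposition~\ref{prop:hyp} with $Z=X$ and $M=E(K_n)$. The graph $P_0$ is carried by $K$ in $Y$, so we may assume that $\tr_h(P_0)\lesssim b_g(K_n)$. The filling cores are closed geodesics. Hence the only slope on $T_i$ that is null-homotopic in $M$ is the filling slope, which lies outside $\calS$ for large $n$.

Let $G$ be the union of the $\Theta_i$ and fixed markings of $\bdy N(\Gamma')$. The proposition gives a height function of genus $g$ for which $G$ has trunk $O(b_g(K_n)+g)$. Now apply Lemmas~\ref{lem:torus}(1) and~\ref{lem:JT}(3).
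\end{proof}

\begin{lemma}\label{lem:upper}
For large $n$, we have $b_g(K_n)\lesssim N$, where $N=w_g(K_n)+g+1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bridge}, it is enough to find a height function of genus at most $g$ for which $K_n$ has trunk $O(N)$. By Lemmas~\ref{lem:torus}(3) and~\ref{lem:JT}(3), there is one for which all the $\Theta_i$ have trunk $O(N)$. If $Y$ is irreducible, apply Proposition~\ref{prop:light} to $K\cup\bigcup\Theta_i$.

Otherwise write $Y=Y_1\#\cdots\#Y_r$, where the $Y_j$ are irreducible. Each $Y_j(\alpha_n)$ is $S^3$. The knot $K$ is carried by a graph $G$, formed from fixed graphs $G_j\subset Y_j$ by joining $G_j$ to $G_{j+1}$ with an arc that crosses the summing sphere once. We claim that there are height functions $h_j$ on $Y_j(\alpha_n)$, of genera $g_j$ with $\sum g_j\le g$, such that $\tr_{h_j}(G_j)\lesssim N$.

If $Y_j$ is a solid torus, then $G_j$ is carried by its core. This core is unknotted in $S^3$, so we can take $g_j=0$. For each $T_i$ on one of the other summands, push $a_i$ and $b_i$ onto distinct parallel tori in the filling solid torus. The resulting link $L$ has trunk $O(N)$, and its exterior is a filling of a fixed manifold. For large $n$, neither $a_i$ nor $b_i$ is a meridian. Since $Y_j$ is irreducible with incompressible boundary, the sublink $L_j$ that comes from $\bdy Y_j$ is then non-split.

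Proposition~\ref{prop:bridge} gives $L$ a genus $g$ bridge position with $O(N)$ bridges. By Haken's lemma for bridge surfaces~\cite{Doll,HS}, a split link in bridge position has a splitting sphere that meets the bridge surface in a single circle. Repeated use of this gives each $L_j$ a bridge position of genus $g_j$ with $O(N)$ bridges, where $\sum g_j\le g$. In each filling solid torus, apply Lemma~\ref{lem:two} to the parallel tori between $a_i$ and $b_i$, and then apply Lemma~\ref{lem:torus}(3). We obtain a genus $g_j$ height function for which the markings of $\bdy Y_j$ have trunk $O(N)$. Proposition~\ref{prop:light} now proves the claim.

In $Y_j(\alpha_n)$, drag the summing balls along flow lines to the minimum and maximum of $h_j$, so that the joining arcs follow those lines. Stack the functions $h_j$, and reorder their critical points along flow lines that miss $G$. The result is a height function on $Y(\alpha_n)$, of genus at most $g$, for which $G$ has trunk $O(N)$. Lemma~\ref{lem:carry} finishes the proof.
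\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $b_{g_n}(K_n)/(w_{g_n}(K_n)+1)$ tends to zero or to infinity, where $\vol(K_n)\le V$. Pass to a subsequence as in Lemma~\ref{lem:JT}. Both $b_g$ and $w_g$ are non-increasing in $g$, by stabilization. So the ratio is bounded above and below for any single knot, and hence $k\ge1$.

A Heegaard splitting of $X$ with all of $\bdy X$ on one side gives a genus $g_*$ such that $b_{g_*}(K_n)=1$ for all $n$. For $g\ge g_*$ we then have $b_g(K_n)=1$ and, by Lemma~\ref{lem:lower}, $w_g(K_n)\le w_{g_*}(K_n)\lesssim1$. For $g<g_*$, the ratio is bounded above and below by Lemmas~\ref{lem:lower} and~\ref{lem:upper}. This is a contradiction.
\end{proof}

\section{Irreducible link exteriors are light}\label{sec:light}

Throughout this section $M\subset S^3$ is bounded by tori, $P$ fills $\bdy M$, the function $h$ has genus $g$, and $N=\tr_h(P)+g$. Every loop in $\bdy M-P$ is trivial in $\bdy M$. Cutting and pasting a singular disk therefore gives the following fact.
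\begin{equation}\label{eq:null}
\text{A loop in $M$ that is null-homotopic in $S^3-P$ is null-homotopic in $M$.}
\end{equation}

\subsection{Thin position}

Let $E\subset M$ be a disjoint union of circles and of properly embedded arcs with endpoints on $P$. Let $\calK\subset M$ be an embedded 2-complex obtained by attaching compact surfaces, called \emph{faces}, to $P\cup E$. A \emph{side} of a face is a maximal arc or circle in its boundary that maps to $E$. We assume that each side maps homeomorphically to a component of $E$, and that every component occurs. A \emph{position} of $\calK$ is its image under a diffeomorphism of $M$ fixed on $\bdy M$.

Let $F$ be a regular level. An arc in which $F$ meets a face is \emph{returning} if it cobounds a disk in that face with a subarc of one side. A \emph{shortcut} in $F$ replaces disjoint interior subarcs of $E$ by arcs in $F$ with the same endpoints. We require that the result be another position of $E$, and that the replaced subarcs together contain points both above and below $F$.

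\begin{lemma}\label{lem:thin}
There is a constant $C$, depending only on $\calK$, such that some position of $\calK$ and some regular level $F$ satisfy:
\begin{enumerate}
\item $\tr_h(E)\le|F\cap E|+C$;
\item there is no shortcut in $F$;
\item $F$ contains at most $C$ returning arcs.
\end{enumerate}
The same holds if positions are defined using only isotopies.
\end{lemma}

\begin{proof}
To each endpoint of $E$ associate a ray in $\mathbb R$. It starts at the height of the endpoint and points opposite to the direction in which $E$ leaves it. Let $w(t)$ be $|E\cap h^{-1}(t)|$ plus the number of rays containing $t$. Then $w$ changes only at interior extrema of $E$. Choose a position that minimizes first $W=\max w$, and then the number of intervals on which $w=W$.

If $W$ is at most the number of endpoints, take $F$ disjoint from $E$. Otherwise let $I$ be one of these intervals. It runs from a minimum of $E$ to a maximum, with no extrema in between. Every regular level $F$ over $I$ satisfies (1).

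Suppose there is a shortcut in such an $F$. Away from $F$ it does not increase $w$, and it decreases $w$ on $I$ both above and below $F$. Consider the levels near $F$. A replaced subarc that met $F$ in $m\ge3$ points becomes, after tilting, an arc that meets these levels at most $m-2$ times. If $m=2$ for every subarc, then we can perturb one new arc to have its maximum just below $F$, and another to have its minimum just above. In either case $w$ drops on all of $I$, a contradiction. This proves (2) throughout $I$.

The disk cut off by a returning arc guides an isotopy of a subarc of $E$ onto that arc. By (2), the subarc lies entirely above or entirely below $F$. Call the returning arc \emph{high} or \emph{low} accordingly. The disks of a high arc and a low arc have disjoint interiors. They combine to give a shortcut, unless the arcs share both endpoints on a circle of $E$ that meets $F$ just twice. There are boundedly many returning arcs on such circles, and we do not count them.

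By rotating the faces near the two extrema that bound $I$, we may assume that there is a low arc near the bottom of $I$ and a high arc near the top. (These may be uncounted.) So no counted arc is high near the bottom, and none is low near the top. If no level over $I$ has a counted low arc, take $F$ near the bottom. Otherwise, let $t$ be the supremum of the heights that have one, and take $F$ just below $t$. This level has no counted high arcs, and all its counted low arcs disappear at $t$. Passing a single tangency or vertex affects boundedly many arcs, so (3) holds.
\end{proof}

Given such an $F$, intersect it with the faces and delete the circles that lie in the interior of a face. Call the resulting graph $\calG$, and call the components of $F-\calG$ \emph{regions}. Suppose that the corners of the regions are given angles $\theta\in(0,\pi]$ that sum to $2\pi$ at each vertex. Put
\[ a(R)=\sum_{\text{corners of }R}(\pi-\theta)-2\pi\chi(R). \]
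Then $a(R)\ge-2\pi$, and
\begin{equation}\label{eq:GB}
\sum_R a(R)=-2\pi\chi(F)\le4\pi g.
\end{equation}
A region is \emph{exceptional} if its closure meets $P$ or contains a returning arc. There are $O(N)$ exceptional regions. By~\eqref{eq:null}, the boundary of a non-exceptional disk region is null-homotopic in $M$.

\subsection{Ideal polyhedral decomposition}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
We use the Epstein--Penner construction~\cite{EP} with horoballs at the cusp $T_0$ only; compare~\cite{Akiyoshi}. Consider the Voronoi decomposition of $\mathbb H^3$ determined by these horoballs. Place any other cusp at infinity. Far enough into that cusp, the nearest horoballs are among those of largest diameter, and the Voronoi cells are vertical prisms. So the decomposition is finite modulo $\pi_1(Z)$.

The dual decomposition has a convex ideal polyhedron for each Voronoi vertex. For each of the other cusps it has a convex, $\mathbb Z^2$-periodic ideal polyhedron, namely the convex hull of the centers of the largest horoballs. After truncation, $Z$ is divided into balls and one thickened torus for each component of $\bdy Z-T_0$. All ideal edges begin and end at $T_0$.

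Let $E$ be the union of the truncated edges, and let $P_0$ be the induced graph on $T_0$. The faces of $\calK$ are the truncated polygons and the 2-cells of $T_0$. The graph $G$ is carried by $P_0\cup E$. So it suffices to take $F$ as in Lemma~\ref{lem:thin} and prove that $|F\cap E|\lesssim N$.

Use the dihedral angles at $E$. At $P_0$, use $\pi/2$ for the two corners inside $Z$ and $\pi$ for the corner outside. Call a closed curve on the boundary of a cell \emph{normal} if it misses $T_0$ and enters and leaves each face through different sides. Its \emph{weight} is the sum of the exterior angles $\pi-\theta$ at the edges it crosses.

By Rivin's theorem~\cite{Rivin}, a normal curve on a convex ideal polyhedron has weight at least $2\pi$, with equality only for the link of an ideal vertex. The same holds for an inessential normal curve on a thickened torus: lift it, and take the convex hull of finitely many nearby vertices. Let $\calS$ be the set of slopes of essential normal curves of weight at most $4\pi$. This set is finite.

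Call a non-exceptional disk region a \emph{cusp disk} if its boundary is a vertex link. Such a region has $a(R)=0$. Any other non-exceptional disk region is bounded by a normal curve whose slope, if it is essential, is not in $\calS$. Its weight therefore exceeds $2\pi$. The possible weights form a discrete set. So there is $\eta>0$ such that $a(R)\ge\eta\,c(R)$ for every non-exceptional region other than a cusp disk, where $c(R)$ counts the corners at $E$. Exceptional regions have $a(R)\ge\eta\,c(R)-2\pi$. By~\eqref{eq:GB}, only $O(N)$ corners lie outside cusp disks.

Call a vertex of $\calG$ \emph{regular} if all the regions around it are cusp disks. All but $O(N)$ vertices are regular. Fix $r$ large in terms of $Z$. If $|F\cap E|$ exceeds a suitable multiple of $N$, then there is a vertex $p$ whose $r$-neighborhood in $\calG$ contains only regular vertices. Each cusp disk is a copy of a 2-cell of $T_0$. Around a regular vertex, these disks fit together as the 2-cells do around a vertex of $P_0$. So we can develop, starting at $p$, a cellular immersion $D\colon B\to F$, where $B$ is a large disk in the universal cover of $T_0$. It takes each lift $\tilde x$ of a vertex $x$ of $P_0$ to a point on the end of $E$ at $x$.

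Let $\sigma$ be one of two fixed generators of the deck group. By uniqueness of lifts, $D$ and $D\circ\sigma$ agree at every vertex of a large central disk of $B$, or at none. If they agree for both generators, then $D$ descends to an immersion of $T_0$ onto the connected surface $F$. In that case $|F\cap E|$ is bounded, and we are done.

So suppose that they disagree for $\sigma$. Distinct arcs that cut off the same corner of a face are disjoint. Hence the order of $D(\tilde x)$ and $D(\sigma\tilde x)$ along $E$ is the same for all $\tilde x$. Choose disjoint simple closed curves $c_x\subset T_0$ in the class $\sigma$, lying near $P_0$, with one through each vertex $x$. Developing $c_x$ twice gives an arc $\alpha_x\subset F$ from $D(\tilde x)$ through $D(\sigma\tilde x)$ to $D(\sigma^2\tilde x)$. For every $x$, replace the segment of $E$ between the endpoints of $\alpha_x$ by $\alpha_x$.

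Arcs at different corners of a face cut off disjoint pieces of it. So there is a collar $T_0\times I$ in which $\calK$ is vertical and each $\alpha_x$ spirals twice around $c_x\times I$, all in the same sense. The replacement is therefore realized by a double Dehn twist of the collar in the direction $\sigma^{\pm1}$. Each replaced segment crosses $F$ in its interior, so this is a shortcut. That contradicts Lemma~\ref{lem:thin}(2).
\end{proof}

\subsection{Essential annuli}

Let $Q\subset M$ be a submanifold, bounded by tori, that contains a collar of $\bdy M$. Say that $Q$ is \emph{light in $M$} if the condition of Definition~\ref{def:light} holds for graphs $G\subset Q$. We use two observations.

First, \emph{if $Q$ is light in $M$ and each component of $\overline{M-Q}$ is light, then $M$ is light}. To see this, enlarge $G$ by filling graphs on the frontier of $Q$ that contain the points where $G$ crosses it. Treat $G\cap Q$ first, and then the remaining components.

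Second, \emph{we may replace $P$ by any prescribed filling graph}. Indeed, every graph in a collar of $\bdy M$ is carried by $P$. So we may delete a collar, after arranging that $G$ crosses the new boundary in points of the prescribed graph.

\begin{lemma}\label{lem:product}
If $B$ is a compact planar surface with nonempty boundary, then $M=B\times S^1$ is light.
\end{lemma}

\begin{proof}
We induct on $|\bdy B|$. If $B$ is a disk, then every graph is carried by $P$. Otherwise let $A$ be a vertical annulus joining two different boundary tori, and let $e$ be a spanning arc of $A$. We may assume that $\bdy A\subset P$. Every graph in $Q=N(\bdy M\cup A)$ is carried by $P\cup e$, and $\overline{M-Q}$ is light by induction. So it suffices to find a position with $\tr_h(e)\lesssim N$.

Every annulus with the same boundary as $A$ is isotopic to a vertical one. Arcs joining two given components of $\bdy B$ are all equivalent under diffeomorphisms of $B$. Spanning arcs of $A$ with the same endpoints differ by twisting along a boundary parallel torus. Thus every annulus and spanning arc with the same boundaries as $(A,e)$ form a position of $(A,e)$.

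Apply Lemma~\ref{lem:thin} with $E=e$ and with the square $A-e$ as the only face. All but $O(N)$ arcs of $F$ in the square run from one side to the other. Such an arc may close up to form a core circle of $A$ that meets $e$ once. Otherwise it cannot be followed by a second such arc, since the two would spiral twice around $A$ and give a shortcut. It remains to bound the number of these core circles.

Puncture $F$ at $F\cap P$ and at one point of each returning arc. By~\eqref{eq:null}, the core circles are essential in the punctured surface, so they fall into $O(N)$ parallelism classes. Suppose that some class contains three consecutive circles $c,c',c''$, bounding unpunctured annuli $R$ and $R'$. The interiors of $R$ and $R'$ meet $A\cup\bdy M$ only in curves that bound disks in $A-e$ or in $\bdy M-P$. By~\eqref{eq:null}, these curves also bound disks in $R$ or $R'$. Exchanging disks, we obtain annuli in $M$ whose interiors miss $A$. They retain spanning arcs in $F$ that join the points where $c,c',c''$ meet $e$.

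If the ends of one of these annuli are not consecutive among the points of $F\cap e$, use that annulus. Otherwise $c'$ lies between $c$ and $c''$ in $A$, and we use the union of the two. Substitute the chosen annulus for the corresponding subannulus of $A$, and its spanning arc for the corresponding segment of $e$. That segment crosses $F$ in its interior, so this is a shortcut. Hence each class contains at most two circles, and $|F\cap e|\lesssim N$.
\end{proof}

\subsection{Essential tori}

The next lemma lets us reach a torus in the interior of $M$.

\begin{lemma}\label{lem:slope}
Let $Z$ be a $\pi_1$-injective submanifold of the interior of $M$, bounded by incompressible tori. Suppose either that $Z$ is hyperbolic and $S\subset Z$ is an essential surface with boundary, or that $Z$ is Seifert fibered over an orientable hyperbolic orbifold and $S$ is an essential vertical annulus. Then $\bdy S$ can be isotoped in $M$ to have trunk $O(N)$.
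\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:thin}, using only isotopies, with $E=\bdy S$. The faces are $S$ and the annuli into which $\bdy S$ cuts the tori that it meets. At each vertex of $\calG$, give angle $\pi/2$ to the two corners inside $Z$ and $\pi$ to the corner outside. Only the inside corners will be counted.

Consider a non-exceptional disk region. It cannot have zero corners. For then its boundary would cross the annuli of $\bdy Z$ coherently, and would be essential in $M$. It cannot have two corners, since an arc that is essential in $S$ is not homotopic into $\bdy Z$. If it has four, call it a \emph{rectangle}. Every other non-exceptional region has $a(R)$ at least $\pi/6$ times its number of corners. By~\eqref{eq:GB}, all but $O(N)$ corners lie in rectangles.

Rectangles are joined along arcs of $F\cap S$ into chains, and only $O(N)$ chains fail to close up. So if $|F\cap E|$ exceeds a suitable multiple of $N$, there is a chain that either closes up or is as long as we please. The arcs along it are essential in $S$. Disjoint oriented essential arcs in $S$ fall into boundedly many isotopy classes. So two arcs of the chain are parallel in $S$ as oriented arcs, or the chain returns to its first arc.

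The rectangles between these arcs, together with the parallelism, give a singular annulus with boundary on $\bdy Z$. As $Z$ is $\pi_1$-injective, we may take it to lie in $Z$. It has a spanning arc that is not homotopic into $\bdy Z$. Its boundary crosses the annuli of $\bdy Z$ coherently, and so has nonzero intersection number with the slope of $\bdy S$.

In the hyperbolic case, this contradicts malnormality of the peripheral subgroups. In the Seifert case the boundary is not a power of the fiber, and we get the same contradiction in the fundamental group of the base orbifold.
\end{proof}

\subsection{Lightness}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
Solid tori and thickened tori are covered by Lemma~\ref{lem:product}, so assume that $M$ is neither. Since $M\subset S^3$, its JSJ tori separate, and its Seifert pieces have planar hyperbolic base orbifolds. We induct on the number of JSJ tori plus the number of exceptional fibers. Let $Z$ be a JSJ piece that contains a torus $T_0$ of $\bdy M$. In each case below, either Lemma~\ref{lem:product} applies directly, or we find a submanifold $Q$ that is light in $M$ and whose complementary components are light by induction or by that lemma.

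Suppose first that $Z$ is hyperbolic. Push it off the other tori of $\bdy M$, and let $Q$ be its union with a collar of $\bdy M$. No slope on $\bdy Z$ is null-homotopic in $M$. So $Q$ is light in $M$ by Proposition~\ref{prop:hyp}.

Now suppose that $Z$ is Seifert fibered. Its regular fiber $a$ is carried by $P$, and so can be isotoped to have trunk $O(N)$. If $Z$ has an exceptional fiber, let $W$ be a fibered neighborhood of it. By shrinking $W$, we can give its meridian trunk two. Lemmas~\ref{lem:two} and~\ref{lem:torus}(3) then give an isotopy of $W$ in $M$ after which a marking of $\bdy W$ has trunk $O(N)$. This marking carries every graph in $W$. Let $Q$ be the union of $W$ and a collar of $\bdy M$.

If $Z$ has no exceptional fiber and $Z=M$, apply Lemma~\ref{lem:product}. Otherwise $Z$ meets another piece $Z'$ along a JSJ torus $T$. We choose an essential surface $S\subset Z'$ whose boundary meets $T$ in a slope $b\ne a$.

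If $Z'$ is Seifert fibered, take an essential vertical annulus; the two fibrations disagree on $T$. If $Z'$ is hyperbolic, fill its other boundary tori to get a one-cusped hyperbolic manifold. This has at least two boundary slopes~\cite[Proposition~1.1.2]{CGLS}. Take an essential surface with slope different from $a$, isotope it to meet the cores minimally, and intersect it with $Z'$.

Push $Z'$ into the interior of $M$. By Lemma~\ref{lem:slope}, the curve $b$ can be isotoped to have trunk $O(N)$. Lemmas~\ref{lem:two} and~\ref{lem:torus}(3) give an isotopy of $T$ in $M$ after which a marking has trunk $O(N)$. Let $Q$ be the union of $N(T)$ and a collar of $\bdy M$.
\end{proof}

\section{Bridge spheres and unlinked geodesics}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
We first show that $\tau\le w_0$. Let $h$ realize $w_0$, and let $s$ be the level slope on $\bdy N(\gamma)$. If $s$ is the meridian, then the curve $d$ of Lemma~\ref{lem:torus}(2) is isotopic to $\gamma$ in $N(\gamma)$. It satisfies $2\pi\tr_h(d)/\sqrt{\ell(\gamma)}=\omega_h(\gamma)$. If $s$ is not the meridian, an innermost essential curve on a level sphere shows that $\bdy N(\gamma)$ compresses along $s$. Then $s$ is a longitude, and $\gamma$ is isotopic in $N(\gamma)$ to a level curve. Replacing each $\gamma$ in this way gives $\tau\le w_0$.

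Conversely, take a position that realizes $\tau$, and use thin neighborhoods. If $\gamma$ is not level, then $\omega_h(\gamma)=2\pi\tr_h(\gamma)/\sqrt{\ell(\gamma)}$. If $\gamma$ is level, then $\omega_h(\gamma)=2\|\lambda\|$, where $\lambda$ is its preferred longitude. So we must show that $\|\lambda\|\lesssim\tau+1$. By Lemma~\ref{lem:JT}, it suffices to do this along a sequence in which $E(\Gamma(K))$ is a fixed manifold and the norms converge.

In $H_1(E(\Gamma(K)))$ we have
\[ \lambda=\sum_{\gamma'\ne\gamma}\lk(\gamma,\gamma')\,\mu_{\gamma'}, \]
where $\mu_{\gamma'}$ is the meridian of $\gamma'$. The linking number vanishes if $\gamma'$ is level. Otherwise it is at most $\tr_h(\gamma')$ in absolute value, since $\gamma$ bounds a level disk. As $\|\mu_{\gamma'}\|=2\pi/\sqrt{\ell(\gamma')}$, the image of $\lambda$ has size $O(\tau)$. If some linking number is nonzero, then the fixed map $H_1(\bdy N(\gamma))\to H_1(E(\Gamma(K)))$ is injective, and $\|\lambda\|\lesssim\tau$. If not, then $\lambda$ generates the kernel of this map, and $\|\lambda\|\lesssim1$. Now apply Theorem~\ref{thm:main}.
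\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unlink}]
If $b_0$ is bounded, then so is $\tau$. In a position realizing $\tau$, every $\gamma$ with $\ell(\gamma)^{-1/2}>\tau$ is level, and curves on level spheres form a trivial link. Conversely, given $\delta$, choose $\epsilon\le\delta$. Then $\Gamma(K)$ is trivial, so $\tau=0$, and Corollary~\ref{cor:zero} bounds $b_0$.
\end{proof}

\section{Bounded volume and prescribed $b_g$}

\begin{proof}[Proof of Proposition~\ref{prop:spectra}]
Write the genus $k+1$ Heegaard surface of $S^3$ as a connected sum of Heegaard tori. For $0\le i\le k$, let $J_i$ be a connected sum of $i+1$ trefoils, drawn on the first $i+1$ tori. Put the $J_i$ on different parallel copies of the surface, and let $A_i$ be an annular neighborhood of $J_i$ in its copy. For each $g\le k$, the annuli $A_0,\dots,A_{g-1}$ lie in levels of some height function $h_g$ of genus $g$.

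Let $\Gamma=\bigcup\bdy A_i$. By Myers~\cite{Myers}, there is a knot $K'$ such that $X=E(K'\cup\Gamma)$ is hyperbolic. Fix $\epsilon$ below the systole of $X$ and the Margulis constant. Let $K$ be the result of twisting $K'$ along each $A_i$ a total of $mB_i$ times, where $m$ is a large constant.

By the hyperbolic Dehn surgery theorem, $K$ is hyperbolic with $\vol(K)<\vol(X)$, and $\Gamma(K)$ is the link of cores. As in Lemma~\ref{lem:JT}, the norms are uniformly comparable to fixed norms on $\bdy X$. The twisting homeomorphism identifies the link of cores with $\Gamma$ and preserves the boundary slopes of the annuli. At a component of $\bdy A_i$, the annulus slope has bounded norm, and the meridian has norm comparable to $B_i$. Using $h_g$, we get
\[ w_g(K)\lesssim1+\sum_{i\ge g}B_i\lesssim B_g. \]

For the reverse bound, let $h$ be any height function of genus $g$, and let $\gamma$ be a component of $\bdy A_g$. We claim that the level slope on $\bdy N(\gamma)$ is the meridian, so that $\omega_h(\gamma)\gtrsim B_g$. If it is not, then a curve $c\subset\bdy N(\gamma)$ of winding number $q\ge1$ lies in a level of $h$. So $c$ is isotopic into a genus $g$ Heegaard surface, and its tunnel number is at most $g$. Its group then has $g+1$ generators. Hence $\dim H_1(E(c);\mathbb C_\zeta)\le g$ for every $\zeta\ne1$, where the meridian acts on $\mathbb C_\zeta$ by $\zeta$.

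Choose $\zeta$ so that $\zeta^q$ is a root of the Alexander polynomial of the trefoil. The companion torus has no homology with these coefficients. By Mayer--Vietoris, $H_1(E(c);\mathbb C_\zeta)$ contains $H_1(E(J_g);\mathbb C_{\zeta^q})$, which has dimension $g+1$. This contradiction proves the claim. Thus $w_g(K)$ is comparable to $B_g$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
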